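# Shortcuts To Adiabaticity for an Anisotropic Gas: the Scaling Conditions Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papoular and Stringari showed that a harmonic trap can carry a scale-invariant gas exactly, and arbitrarily fast, between stationary states in traps with equal frequency ratios. We prove two converses. For fast protocols, equal ratios are necessary at any fixed interaction strength. This holds for ground states, whose coupling must also obey the scaling law, and for states containing vortices or solitons whose chemical potential is not a single-particle level. For these states an exact change of anisotropy obeys a quantum speed limit of one twelfth of a trap period, even if expulsive potentials and time-dependent interactions are allowed. For protocols of any duration, equal ratios are necessary in the 2D Bose gas and in the unitary Fermi gas whenever the protocol is independent of the atom number and of the state.

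---

Vortices and solitons in trapped superfluids are usually imaged after the cloud has been enlarged [1]. A shortcut to adiabaticity (STA) [2,3] enlarges it quickly and leaves it in a stationary state. Both quantum pressure and interactions shape a defect, so one would like the STA to solve the full wave equation exactly.

Papoular and Stringari [4] obtained such an STA for anisotropically trapped 3D unitary Fermi, 2D Bose and Boltzmann gases (see also [5]). All lengths are dilated by one factor $b(t)$, and the trap frequencies follow

$$\omega_j^2(t)=\frac{\omega_{0j}^2}{b^4}-\frac{\ddot b}{b}.\tag{1}$$

This protocol is arbitrarily short, is independent of the state and of the atom number, and has been realized experimentally [6]. It has two restrictions. The initial and final traps must have equal frequency ratios. The interaction must be scale invariant, or be made so by tuning it [7].

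Harmonic protocols which avoid these restrictions rely on hydrodynamics [8] or on an approximate scaling ansatz, whose fidelity can be very high [9]. Fast-forward potentials are generally anharmonic and diverge at nodes [10]. Control theory shows that the states reachable by a condensate may form a meagre set [11], and that exact control is possible on a ring [12]. Neither result decides whether a given stationary state can be reached in a harmonic trap. To our knowledge, it has remained open whether the two restrictions belong to the gas or only to the scaling ansatz.

In this Letter, we prove that they belong to the gas. We assume no form for the wavefunction at intermediate times. We first identify an invariant of fast protocols, the Gaussian tail of the cloud, which records the anisotropy of the trap. We then treat arbitrary durations through a moment problem.

*Models.* — We set $\hbar$ and the mass to 1 and consider

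$$i\partial_t\Phi=H(t)\Phi+S,\qquad H(t)=\frac12\sum_{j=1}^D\left[p_j^2+\omega_j^2(t)x_j^2\right].\tag{2}$$

The $\omega_j^2(t)$ are bounded, piecewise continuous and of either sign. They equal $\omega_{0j}^2>0$ for $t\le0$ and $\omega_{fj}^2>0$ for $t\ge t_f$. We call $U(t)$ the propagator of $H(t)$. The term $S$ describes the interaction in one of two models.

For the *superfluid*, $\|\Phi\|=1$ and $S=W\Phi$, where $W=g(t)|\Phi|^\gamma$, $\gamma\ge1$, and $g(t)$ is real and bounded. The case $\gamma=2$ is the Gross–Pitaevskii equation (GPE). The case $\gamma=4/3$, $D=3$ is the order-parameter equation of the unitary gas [13]. Solutions are taken continuous in time with values in $L^2\cap C_0$, where $C_0$ denotes the continuous functions vanishing at infinity.

For the *pair*, $\Phi$ is the relative wavefunction of two fermions of opposite spin obeying the Bethe–Peierls condition. Then $D=3$ and $S=q(t)\delta(\mathbf r)$, where the locally integrable function $q$ measures the $1/r$ singularity. The scattering length is infinite at both ends and arbitrary in between. In the ground state, $q\neq0$ and the energy lies below $\sum_j\omega_j/2$ [14]. The center of mass evolves with $U(t)$, and is also required to start and end in its ground state.

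An *exact STA* is a solution which is stationary at both ends:

$$(H_0-\mu_0)\Phi(0)=-S(0),\qquad (H_f-\mu_f)\Phi(t_f)=-S(t_f).\tag{3}$$

*Fast protocols and speed limit.* — Let $A(t)$ and $B(t)$ solve $\ddot x+\omega_1^2(t)x=0$, with $A(0)=\dot B(0)=1$ and $\dot A(0)=B(0)=0$. A subscript $f$ denotes the value at $t_f$. We call the protocol *fast along axis 1* if $A>0$ on $[0,t_f]$ and

$$A_f\dot B_f-\omega_{01}\omega_{f1}B_f^2>\tfrac12 .\tag{4}$$

Nothing is required of the other axes. For Eq. (1), the left side equals $\cos2\theta$ with $\theta=\omega_{01}\int_0^{t_f}dt/b^2$. The example of Ref. [4] has $\theta\le1/2<\pi/6$, so it is fast along its weak axis.

Since $d(B/A)/dt=1/A^2$, every classical trajectory divided by $A$ is monotonic. A trajectory which is positive at both ends is therefore positive throughout. It follows that the definition is invariant under time reversal, which exchanges $A_f$ and $\dot B_f$.

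**Theorem 1.** *Consider an exact STA which is fast along axis 1. Assume one of the following.*

*(a) It links two ground states, either of the pair or of the superfluid with $g>0$ at both ends.*

*(b) It links any two stationary states of the superfluid, $\mu_0$ is not an eigenvalue of $H_0$, and axis 1 has the largest frequency in the initial or in the final trap.*

*Then, for some $b_f>0$,*

$$\omega_{fj}=\omega_{0j}/b_f^2\quad(1\le j\le D),\qquad \mu_f=\mu_0/b_f^2 .\tag{5}$$

*For superfluid ground states, moreover, $g_f=g_0\,b_f^{\gamma D/2-2}$.*

Conversely, Eq. (1) with $g(t)=g_0b^{\gamma D/2-2}$ is exact [4,7], and it is fast for small $t_f$. Two superfluid ground states are thus linked by a fast exact STA if and only if their traps and couplings are related by scaling. In particular, a 1D or 3D condensate at constant $g>0$ admits no fast exact expansion of its ground state, even an isotropic one. Case (b) covers vortices and solitons. Its hypothesis on $\mu_0$ cannot simply be dropped, since the ideal gas can be driven separately along each axis [2].

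Theorem 1 implies a speed limit. Suppose that $\omega_1^2(t)\le\Omega^2$ at all times and that $\Omega t_f<\pi/6$. Sturm comparison gives $A\ge\cos\Omega t$, hence $B_f/A_f\le\tan(\Omega t_f)/\Omega$. By time reversal, the same bounds hold with $\dot B_f$ in place of $A_f$. The left side of Eq. (4) is then at least $\cos2\Omega t_f>1/2$. In cases (a) and (b), an exact STA which violates Eq. (5) therefore requires

$$t_f\ge\frac{\pi}{6\Omega}.\tag{6}$$

For ground states, $\Omega$ may be the peak frequency along the weakest axis. We now prove Theorem 1, writing $x=x_1$ and letting $C,c$ denote positive constants.

*Tail of a stationary state.* — Consider a stationary state in a trap $\{\omega_j\}$, and let $\nu=\mu-\sum_j\omega_j/2$. For the superfluid, Kato's inequality and the maximum principle outside a large ball give, for every $\epsilon>0$,

$$|\Phi|\le C_\epsilon\exp\Big[-\tfrac{1-\epsilon}{2}\sum_j\omega_jx_j^2\Big].\tag{7}$$

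We also have $|S|\le C|\Phi|^2$, because $\gamma\ge1$.

We use the Bargmann transform [15] of this trap,

$$\mathcal B\Phi(\zeta)=\int d^Dr\;\Phi\prod_j\Big(\frac{\omega_j}{\pi}\Big)^{1/4}e^{-\omega_jx_j^2/2+\sqrt{2\omega_j}\,\zeta_jx_j-\zeta_j^2/2}.\tag{8}$$

It turns the ladder operators into $\zeta_j$ and $\partial_j=\partial/\partial\zeta_j$. Let $F=\mathcal B\Phi$, $G=\mathcal BS$ and $\mathcal D=\sum_j\omega_j\zeta_j\partial_j$. In both models,

$$(\mathcal D-\nu)F=-G,\qquad |G|\le Ce^{-c|\mathrm{Re}\,\zeta|^2+|\mathrm{Im}\,\zeta|^2/2}.\tag{9}$$

The bound follows from Eq. (7) by Gaussian integration. For the pair, $G\propto q\,e^{-\sum_j\zeta_j^2/2}$.

Write $\zeta=(z,\zeta_\perp)$ and $F=\sum_mF_m(z)\zeta_\perp^m$, where $m$ is a multi-index. We call an entire function *negligible* if each such coefficient is $O(e^{-c(\mathrm{Re}\,z)^2})$ for $|\mathrm{Im}\,z|\le1$. By Cauchy's formula, the derivatives of the coefficients then have Gaussian decay on the real axis.

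The function $G$ is negligible. Integrating Eq. (9) for each $m$ gives, for $z\to\pm\infty$,

$$F_m=c_m^\pm|z|^{\eta_m}+O(e^{-cz^2}),\qquad \eta_m=\frac{\nu-m\cdot\omega_\perp}{\omega_1}.\tag{10}$$

This expansion may be differentiated. We call the formal series $T^\pm=\sum_mc_m^\pm|z|^{\eta_m}\zeta_\perp^m$ the *tails* of the state.

*The tails do not vanish.* — We first show that $T^+$ and $T^-$ cannot both vanish for a stationary superfluid. Let $\omega=\omega_1$. Let $u_m(x)$ and $S_m(x)$ be the projections of $\Phi$ and $S$ on the transverse oscillator state $|m\rangle$. They satisfy $L_mu_m=-S_m$, with

$$L_m=\tfrac12(p_1^2+\omega^2x^2)-\omega(\eta_m+\tfrac12).$$

The homogeneous solutions behave as $|x|^{\eta_m}e^{-\omega x^2/2}$ and $|x|^{-\eta_m-1}e^{\omega x^2/2}$.

Suppose that $e^{\Lambda'x^2/2}S\in L^2$, which Eq. (7) ensures for $\Lambda'<2\omega$, and let $\omega<\Lambda<\Lambda'$. By variation of constants, $u_m$ equals, for $x\to\pm\infty$, a multiple $d_m^\pm$ of the decaying solution plus a remainder. The remainder and its derivative keep a Gaussian decay after multiplication by $e^{\Lambda x^2/2}$. The kernel of Eq. (8) times $e^{-\omega x^2/2}$ is a Gaussian of fixed height centered on $x=z/\sqrt{2\omega}$. Hence $c_m^\pm$ is a nonzero multiple of $d_m^\pm$.

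Assume that all $c_m^\pm$ vanish, so that $e^{\Lambda x^2/2}u_m$ has Gaussian decay. We use a standard Carleman argument. The symmetric part of $e^{\Lambda x^2/2}L_me^{-\Lambda x^2/2}$ is $[p_1^2-(\Lambda^2-\omega^2)x^2]/2$ plus a constant. Its antisymmetric part is $\Lambda(x\partial_x+\frac12)$. Their commutator is

$$\Lambda\left[p_1^2+(\Lambda^2-\omega^2)x^2\right]\ge\Lambda\sqrt{\Lambda^2-\omega^2}.$$

Expanding $\|e^{\Lambda x^2/2}L_mu_m\|^2$ and summing over $m$, we obtain

$$\Lambda\sqrt{\Lambda^2-\omega^2}\;\|e^{\Lambda x^2/2}\Phi\|^2\le\|e^{\Lambda x^2/2}W\Phi\|^2<\infty.\tag{11}$$

Since $|W|\le Ce^{-\omega x^2/4}$, we may now take $\Lambda'=\Lambda+\omega/2$ and repeat. Thus Eq. (11) holds for arbitrarily large $\Lambda$. As $W$ is bounded, this forces $\Phi=0$, a contradiction.

For ground states we need the stronger property

$$c_m^+\ne0\quad\text{for }m=0\text{ and }m=2e_j\ (j\ge2),\tag{12}$$

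where $e_j$ is the unit multi-index.

For the pair, $\nu<0$, so Eq. (9) gives $F=-\int_{-\infty}^0e^{-\nu s}G(e^{\omega s}\zeta)\,ds$. Here $e^{\omega s}\zeta$ has components $e^{\omega_js}\zeta_j$. For the indices in Eq. (12), $c_m^+$ is then a nonzero multiple of

$$\int_{-\infty}^\infty\exp\left[(m\cdot\omega_\perp-\nu)s-e^{2\omega_1s}/2\right]ds>0.$$

For the superfluid, the energy is strictly convex in the density. The ground state is therefore unique and positive, and $H+W-\mu\ge0$. By symmetrization it is even and nonincreasing in each $|x_j|$. The function $v=(\partial_{x_j}+\omega_jx_j)\Phi$ is odd in $x_j$ and obeys

$$(H+W-\mu+\omega_j)v=-\Phi\,\partial_{x_j}W .$$

On the half-space $x_j>0$, the right side is nonnegative and not identically zero, so $v>0$ there. The projection of $v$ on $|e_j\rangle$ is a positive multiple of $u_{2e_j}$.

For both $m=0$ and $m=2e_j$, we deduce that $u_m>0$ and $(L_m+\|W\|_\infty)u_m\ge0$. Comparison with the decaying solution of this last operator gives $u_m\ge c\,x^{-C}e^{-\omega x^2/2}$ for large $x$. Hence $d_m^+\ne0$, which proves Eq. (12).

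*Gaussian decay during the protocol.* — Let $\sigma(t)$ be the classical trajectory along axis 1 with $\sigma(0)=\omega_{01}^{-1/2}$ and $\sigma(t_f)=\omega_{f1}^{-1/2}$. It is positive for a fast protocol. We show that an exact STA of the superfluid satisfies, for every $\epsilon>0$,

$$\sup_{0\le t\le t_f}\big\|e^{(1-\epsilon)x^2/2\sigma^2(t)}\,\Phi(t)\big\|<\infty .\tag{13}$$

The method is that of Kenig, Ponce and Vega [16], as used in Ref. [17]. We give the details because our transverse motion is unrestricted.

Set $y=x/\sigma$, $d\tau=dt/\sigma^2$ and $u=\sigma^{1/2}e^{-i\sigma\dot\sigma y^2/2}U_\perp^\dagger\Phi$, where $U_\perp$ is the transverse factor of $U$. With $p=-i\partial_y$, Eq. (2) becomes

$$i\partial_\tau u=\tfrac12p^2u+\mathcal W(y,\tau)u .$$

The operator $\mathcal W$ acts on the transverse variables. Its norm is bounded and tends to zero as $|y|\to\infty$, uniformly in $\tau$. Let $M(\lambda)=\sup_\tau\|e^{\lambda y}u\|$. By reflection it suffices to treat $\lambda>0$.

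We first check that $M(\lambda)$ is finite. Apply $n_-(p)=\frac12\mathrm{erfc}(p)$ to the Duhamel formula started at $\tau=0$. Apply $n_+=1-n_-$ to the one started at the final time, and add the two. This gives an integral equation for $u$ involving only the multipliers $n_\mp(k)e^{\mp i\tau k^2/2}$, with $0\le\tau\le\tau_f$. They are analytic and bounded for $0\le\mathrm{Im}\,k\le\lambda$, so they act boundedly both with and without the weight $e^{\lambda y}$.

For large $R$, the part of $\mathcal W$ in $|y|>R$ gives a contraction in both norms. The part in $|y|\le R$ and the two end states have finite weighted norms. The Neumann series for $u$ thus converges in both norms, and $M(\lambda)<\infty$.

Next, free evolution multiplies the Fourier component $k$ of $e^{\lambda y}u$ by a factor of modulus $e^{\lambda k\tau}$. Integrating forward for $k<0$ and backward for $k>0$ gives

$$M(\lambda)\le\|e^{\lambda y}u(0)\|+\|e^{\lambda y}u(\tau_f)\|+\int_0^{\tau_f}\|e^{\lambda y}\mathcal Wu\|\,d\tau .$$

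The integral is at most $M(\lambda)/2+Ce^{|\lambda|R}$, now with $R$ independent of $\lambda$. Equation (7) then yields $M(\lambda)\le C_\epsilon e^{\lambda^2/[2(1-\epsilon)]}$. Integrating $e^{-\lambda^2/(1-2\epsilon)}\|e^{\lambda y}u\|^2$ over all real $\lambda$ proves Eq. (13).

*Conservation of the tail.* — Reversing time if necessary, we assume that $\omega_{01}\dot B_f\le\omega_{f1}A_f$. Then

$$\omega_{01}^2B^2+\tfrac12\omega_{01}\sigma^2<A^2\qquad(0\le t\le t_f).\tag{14}$$

Indeed, the ratio of the two sides is a convex function of the increasing variable $B/A$. It equals $1/2$ at $t=0$. At $t_f$ it is at most $(\omega_{01}\omega_{f1}B_f^2+\frac12)/(A_f\dot B_f)$, which is below 1 by Eq. (4).

Let $\mathcal B$ refer to the initial trap. The coefficient $m$ of $\mathcal BU^\dagger(t)S(t)$ is an overlap $\langle\chi|S(t)\rangle$. Here $\chi$ is the image under $U(t)$ of an unnormalized coherent state along axis 1 times $|m\rangle$. For $|\mathrm{Im}\,z|\le1$,

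$$|\chi|\le C\exp\left[\frac{|z|^2}{2}-\frac{\omega_{01}(x-X)^2}{2(A^2+\omega_{01}^2B^2)}\right],\qquad X=\sqrt{\frac{2}{\omega_{01}}}\,A\,\mathrm{Re}\,z+O(1).$$

We use $|S|\le C|\Phi|^2$ and Eq. (13), and maximize over $x$. This gives

$$|\langle\chi|S\rangle|\le C\exp\left\{(\mathrm{Re}\,z)^2\left[\frac12-\frac{A^2}{A^2+\omega_{01}^2B^2+\frac{\omega_{01}\sigma^2}{2(1-\epsilon)}}\right]+C|z|\right\}.\tag{15}$$

For the pair, the same bound holds with $\sigma=0$ and an extra factor $|q(t)|$. By Eq. (14), the square bracket is uniformly negative for small $\epsilon$. Hence $\mathcal BU^\dagger S$ is negligible throughout the protocol.

Duhamel's formula now shows that $\mathcal BU_f^\dagger\Phi(t_f)$ and $F=\mathcal B\Phi(0)$ differ by a negligible function. In the Bargmann representation, $U_f^\dagger H_fU_f$ reads

$$\mathcal Q=\sum_j\left[\alpha_j\zeta_j^2+\alpha_j^*\partial_j^2+\beta_j(\zeta_j\partial_j+\tfrac12)\right],\qquad \beta_j=\sqrt{\omega_{fj}^2+4|\alpha_j|^2}.$$

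By the second relation in Eq. (3), each coefficient of $(\mathcal Q-\mu_f)F$ has Gaussian decay on the real axis. Each coefficient of $(\mathcal Q-\mu_f)T^\pm$ is a finite sum of powers of $|z|$, so it must vanish.

All terms of $T^\pm$ have the same eigenvalue $\nu_0$ under $\mathcal D_0$, and $\zeta_j^2$ raises this eigenvalue by $2\omega_{0j}$. Separating the eigenvalues, we find that the sum of $\alpha_j\zeta_j^2T^\pm$ over the axes sharing any one initial frequency vanishes. A product of nonzero formal series is nonzero, and one of the tails is nonzero. Hence all $\alpha_j$ vanish, and

$$(\mathcal D_0-\nu_0)T^\pm=0,\qquad(\mathcal D_f-\nu_f)T^\pm=0 .\tag{16}$$

The same tail is thus homogeneous with respect to the frequencies of both traps.

Finally, $\alpha_1=0$ means that the transfer matrix along axis 1, in initial and final oscillator units, is a rotation. Its diagonal entries are equal, so $\omega_{01}\dot B_f=\omega_{f1}A_f$. The argument therefore applies from either end, and Eq. (16) holds for the tails of both end states.

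*Necessity of the scaling laws.* — In case (a), Eqs. (12) and (16) show that $\eta_0$ and $\eta_{2e_j}$ take the same values in both traps. This is Eq. (5).

For the superfluid, we then rescale the final state to the initial trap. It becomes a ground state with chemical potential $\mu_0$ and coupling $g_fb_f^{2-\gamma D/2}$. Any such ground state yields a positive solution $w=g^{1/\gamma}\Phi$ of $(H_0+w^\gamma)w=\mu_0w$. By convexity in $w^2$ this solution is unique, so $\mu_0$ determines $g=\|w\|^\gamma$. This gives the stated value of $g_f$.

In case (b), we work in the trap where axis 1 has the largest frequency, and define

$$F_\infty(\zeta)=\lim_{s\to\infty}e^{-\nu s}F(e^{\omega s}\zeta)=F(\zeta)-\int_0^\infty e^{-\nu s}G(e^{\omega s}\zeta)\,ds .$$

By Eq. (9), $F_\infty$ is smooth on $\mathbb R^D\setminus\{0\}$. It is analytic near real points with $z\ne0$, because $|\mathrm{Im}\,e^{\omega s}\zeta|\le e^{\omega_1s}|\mathrm{Im}\,\zeta|$ while $|\mathrm{Re}\,e^{\omega s}\zeta|\ge e^{\omega_1s}|\mathrm{Re}\,z|$. Its Taylor series in $\zeta_\perp$ are $T^\pm$. Hence $F_\infty\not\equiv0$, and it satisfies both equations (16) on $\mathbb R^D\setminus\{0\}$. If the frequency ratios agree, Eq. (5) follows.

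Suppose that they do not. Let $r=\min_j\omega_{fj}/\omega_{0j}$, attained on a proper subset $J$ of the axes. The weights $w_j=\omega_{fj}-r\omega_{0j}$ vanish on $J$ and are positive elsewhere. With $k=\nu_f-r\nu_0$, we have $F_\infty(e^{ws}\zeta)=e^{ks}F_\infty(\zeta)$, so that

$$\partial_j^nF_\infty(\zeta)=e^{(nw_j-k)s}\,(\partial_j^nF_\infty)(e^{ws}\zeta).$$

Take $j\notin J$, $nw_j>k$, and $\zeta$ with a nonzero component in $J$. Letting $s\to-\infty$ gives $\partial_j^nF_\infty=0$, and this extends to all $\zeta\neq0$ by continuity. The same argument with the largest ratio covers $j\in J$.

Thus $F_\infty$ is a nonzero polynomial. Then $\nu_0=\sum_jn_j\omega_{0j}$ with integers $n_j\ge0$, contrary to the hypothesis on $\mu_0$. This completes the proof of Theorem 1.

*Protocols of arbitrary duration.* — We now drop Eq. (4).

**Theorem 2.** *Consider any protocol for which $r_0=\omega_{02}/\omega_{01}$ differs from $r_f=\omega_{f2}/\omega_{f1}$.*

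*(a) For the 2D GPE with constant $g\ge0$, it links the ground states exactly for at most finitely many $g$ in each bounded interval.*

*(b) If $r_0$ or $r_f$ is irrational, it does not link the ground states of the pair exactly. If both are rational, it fails either for the pair or for a stationary state of a single atom.*

The coupling $g$ is proportional to the atom number, which the GPE treats as a continuous parameter. Together with Ref. [4], Theorem 2 thus gives the following criterion for the 2D Bose gas and the unitary Fermi gas. An exact STA valid for all atom numbers and stationary states, and preserving ground states, exists if and only if the frequency ratios agree.

To prove it, suppose first that $U_f$ links the two ideal-gas ground states. The solutions of $\ddot b_j+\omega_j^2b_j=\omega_{0j}^2/b_j^3$ which equal 1 for $t\le0$ are then constant for $t\ge t_f$. The mode $\chi_{\mathbf n}=U(t)|\mathbf n\rangle$ is an oscillator state dilated by the $b_j$ [2]. It carries a chirp independent of $\mathbf n$ and the phase $e^{-i\sum_j(n_j+1/2)\theta_j}$, where $\theta_j=\int_0^t\omega_{0j}\,dt/b_j^2$.

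We integrate $i\,d\langle\chi_{\mathbf n}|\Phi\rangle/dt=\langle\chi_{\mathbf n}|S\rangle$ and use Eq. (3). For the nonresonant modes used below, an exact STA satisfies

$$\int_{-\infty}^{\infty}\langle\chi_{\mathbf n}|S\rangle\,dt=0,\tag{17}$$

where the stationary parts are defined by $\int_{-\infty}^0e^{ikt}dt=-\int_0^\infty e^{ikt}dt=1/(ik)$.

We take $n_1=2m$, $n_2=2n$ and, in 3D, $n_3=0$. We set $s=2\theta_1$ and $h(s)=2\theta_2$. The function $h$ is $C^1$, equals $r_0s$ for $s\le0$, and has slope $r_f$ for large $s$. In both models, Eq. (17) will lead to

$$\int_{-\infty}^\infty\varrho(s)\,e^{i[ms+nh(s)]}\,ds=0\qquad(m\ge0,\ n\ge1).\tag{18}$$

The weight $\varrho$ is locally integrable. It is a nonzero multiple of $e^{i\kappa_0s}$ for $s\le0$, and of $e^{i\kappa_fs}$ for large $s$, with $\kappa_0,\kappa_f\ge0$.

*2D Bose gas.* — The ground states are analytic in $g\ge0$ by the implicit function theorem, since $H-\mu+3g\Phi^2$ is positive on functions orthogonal to $\Phi$. The GPE is globally well posed in the energy space [18]. Its flow is analytic in $g$ and in the initial state, being built by contraction from a polynomial nonlinearity. The final infidelity is therefore analytic on $[0,\infty)$.

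If its zeros accumulate, it vanishes for all $g$, including $g=0$. We may then divide Eq. (17) by $g$ and let $g\to0$, so that $S/g\to|\chi_{\mathbf 0}|^2\chi_{\mathbf 0}$. The integrand becomes a multiple of $e^{2i(m\theta_1+n\theta_2)}/(b_1b_2)$. This multiple is nonzero, because the cube of the oscillator ground state has Bargmann transform $\propto e^{-\sum_j\zeta_j^2/4}$. We obtain Eq. (18) with $\varrho=\sqrt{h'}$ and $\kappa_0=\kappa_f=0$.

*3D unitary Fermi gas.* — If the protocol is exact for the pair, the center of mass shows that $U_f$ links the ideal-gas ground states. Equation (18) then holds with $\varrho\,ds=q\prod_j(b_j^{-1/2}e^{i\theta_j/2})\,dt$. At either end, $\kappa=-\nu/2\omega_1>0$.

If $r_0=k/l$ is rational, the one-atom state $|k,0,0\rangle+|0,l,0\rangle$ is initially stationary. It evolves into a superposition of two different final energies. This proves the last assertion of (b).

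*Solution of the moment problem.* — It remains to show that Eq. (18) forces both slopes to be rational and excludes $\varrho=\sqrt{h'}$. We use Hankel determinants, in the spirit of Harvey and Lawson's treatment of moment conditions [19].

Restricting $n$ to an arithmetic progression replaces $h$ by $Nh$ and $\varrho$ by $\varrho e^{in_0h}$. We may thus assume that each slope $r$ is either an integer or irrational, and that $nr+\kappa\notin\mathbb Z$ in the second case. If both slopes are rational, we take $n_0=0$.

Define $E_\lambda(s)=e^{i\lambda s}/(e^{2\pi i\lambda}-1)$ for $\lambda\notin\mathbb Z$, and $E_\lambda(s)=se^{i\lambda s}/2\pi$ for $\lambda\in\mathbb Z$. In both cases, $\int_0^{2\pi}E_\lambda e^{ims}ds=1/[i(m+\lambda)]$ for $m+\lambda\neq0$. Choose $L=2\pi K$, with $K$ an integer, beyond the end of the protocol. For $0<s<2\pi$, let

$$f_n(s)=\varrho(0)E_{nr_0+\kappa_0}(s)+\sum_{k=0}^{K-1}\varrho(s+2\pi k)\,e^{inh(s+2\pi k)}-\varrho(L)e^{inh(L)}E_{nr_f+\kappa_f}(s).\tag{19}$$

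Equation (18) states that $f_n$ has only positive Fourier modes. It thus belongs to the Hardy space $H^1$ in the variable $\xi=e^{is}$.

We use two classical facts [20]. First, $H^1$ is contained in the field $\mathcal M$ of quotients of bounded analytic functions in the unit disc. Second, such a quotient, in the disc or in the disc slit along a radius, vanishes identically if its boundary values vanish on a subset of the circle of positive measure.

Multiply $f_n$ by the nonzero factor $e^{2\pi i(nr+\kappa)}-1$ for each irrational slope. The result lies in $H^1$ and has the form

$$\varphi_n(s)=\sum_w\rho(w,s)\,w^n .$$

The sum runs over at most $I$ distinct unimodular numbers $w$, which depend on $s$. The bound $I$ is independent of $s$ and $n$, and the weights $\rho$ are independent of $n$.

All minors of order $I+1$ of the Hankel matrix $(\varphi_{n+l})$ vanish almost everywhere, hence in $\mathcal M$. There is therefore a nonzero polynomial $P(w)=\sum_lP_lw^l$ over $\mathcal M$ such that $\sum_lP_l\varphi_{n+l}=0$ for all $n\ge1$. By Vandermonde's determinant, for almost every $s$,

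$$\rho(w,s)\ne0\ \Longrightarrow\ P(w)=0 .\tag{20}$$

Suppose that $r_0$ is irrational, and let $a\ne0$ be a constant. If $P(a\xi^{r_0})$ vanished on a set of positive measure, it would vanish in the slit disc. Continuation around the origin would then give $P$ infinitely many roots. Hence $\rho(a\xi^{r_0},s)=0$ for almost every $s$. This holds simultaneously for all $a$ in the countable group $\Gamma$ generated by $e^{2\pi ir_0}$ and $e^{2\pi ir_f}$.

Since $r_0\ne r_f$, we can choose such an $s$ with $e^{i[h(L)+r_fs]}\notin\Gamma\xi^{r_0}$. The terms of $\varphi_n$ with $w\in\Gamma\xi^{r_0}$ sum to zero. They come from the first term of Eq. (19) and from some of the middle ones, so

$$|\varrho(0)|\le\big|e^{2\pi i(nr_0+\kappa_0)}-1\big|\sum_{k=0}^{K-1}|\varrho(s+2\pi k)|\qquad\text{for all }n\ge1.$$

The right side can be made arbitrarily small, which contradicts $\varrho(0)\ne0$. Exchanging the roles of the first and last terms excludes an irrational $r_f$. This proves (b).

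Finally, suppose that both slopes are integers and that $\varrho\propto\sqrt{h'}$. At almost every $s$ where $e^{ih(s+2\pi k)}=\xi^{r_0}$, we have $h'(s+2\pi k)=r_0$. Therefore

$$\rho(\xi^{r_0},s)=\varrho(0)\left[\frac{s}{2\pi}+\mathcal N(s)\right],$$

where $\mathcal N(s)$ is an integer. Write $P=(w-\xi^{r_0})^dQ$, with $Q(\xi^{r_0})\ne0$ in $\mathcal M$. By Eq. (20),

$$\sum_lQ_l\,\varphi_{1+l}=\rho(\xi^{r_0},s)\,\xi^{r_0}Q(\xi^{r_0}),$$

so $\rho(\xi^{r_0},s)$ belongs to $\mathcal M$. On a set of positive measure, it equals a nonzero multiple of $\log\xi$ plus a constant. By the uniqueness property, $\log\xi$ would be meromorphic in the disc. This contradiction completes the proof of Theorem 2.

*Boltzmann gas.* — Here the converse for reversible protocols is elementary, and follows from the known classification of local Maxwellians [21]. If entropy is conserved, the $H$ theorem makes the distribution locally Maxwellian at all times. The collision integral then vanishes, and the distribution is proportional to

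$$\exp\Big\{-\frac{1}{2k_BT_0}\sum_j\big[\omega_{0j}^2x_j^2/b_j^2+(b_jv_j-\dot b_jx_j)^2\big]\Big\}.$$

This is locally Maxwellian only if all $b_j$ coincide, which is Eq. (1).

In conclusion, the sufficient conditions of Ref. [4] are also necessary, both for fast protocols and for protocols which do not depend on the atom number or on the state. The absence of a speed limit noted there is specific to scaling transformations. Our results concern exact transfer in traps with fixed principal axes. They give no numerical lower bound on the infidelity, and are compatible with the high fidelities of Refs. [8,9]. The constant in Eq. (6) is not claimed to be optimal. Two cases remain open: slow protocols tailored to a single coupling, and the microscopic unitary gas at one fixed atom number larger than two.

---

[1] M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014); S. Donadello *et al.*, Phys. Rev. Lett. **113**, 065302 (2014).

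[2] X. Chen *et al.*, Phys. Rev. Lett. **104**, 063002 (2010).

[3] D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).

[4] D. J. Papoular and S. Stringari, Phys. Rev. Lett. **115**, 025302 (2015), arXiv:1412.7727.

[5] C. Lobo and S. D. Gensemer, Phys. Rev. A **78**, 023618 (2008); A. del Campo, Phys. Rev. Lett. **111**, 100502 (2013).

[6] S. Deng, P. Diao, Q. Yu, A. del Campo, and H. Wu, Phys. Rev. A **97**, 013628 (2018).

[7] J. G. Muga, X. Chen, A. Ruschhaupt, and D. Guéry-Odelin, J. Phys. B **42**, 241001 (2009).

[8] J.-F. Schaff, P. Capuzzi, G. Labeyrie, and P. Vignolo, arXiv:1105.2119; P. Diao *et al.*, arXiv:1807.01724.

[9] C. Mishra, T. Busch, and T. Fogarty, arXiv:2411.18861; T.-Y. Huang, B. A. Malomed, and X. Chen, Chaos **30**, 053131 (2020).

[10] S. Masuda and K. Nakamura, arXiv:0910.0301; A. Patra and C. Jarzynski, arXiv:1707.01490.

[11] J. M. Ball, J. E. Marsden, and M. Slemrod, SIAM J. Control Optim. **20**, 575 (1982); T. Chambrion and L. Thomann, arXiv:1810.09792.

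[12] V. Nersesyan, arXiv:2611.29575.

[13] L. Salasnich and F. Toigo, Phys. Rev. A **78**, 053626 (2008).

[14] Z. Idziaszek and T. Calarco, Phys. Rev. A **71**, 050701(R) (2005).

[15] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[16] C. E. Kenig, G. Ponce, and L. Vega, Commun. Pure Appl. Math. **56**, 1247 (2003).

[17] L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, J. Eur. Math. Soc. **10**, 883 (2008).

[18] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[19] F. R. Harvey and H. B. Lawson, Ann. Math. **102**, 223 (1975).

[20] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998).

[21] D. Guéry-Odelin, J. G. Muga, M. J. Ruiz-Montero, and E. Trizac, Phys. Rev. Lett. **112**, 180602 (2014).
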